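\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amsthm,amssymb,fullpage,array,tabularx,float,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{obs}{Observation}[section]

\title{Maximizing the algebraic connectivity of sparse graphs: complete bipartite graphs and an Alon--Boppana bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\alpha(n,m)$ be the largest algebraic connectivity of a graph with $n$ vertices and $m$ edges. Kolokolnikov's conjecture that $\alpha(n,2n-4)=2$ was proved recently. We show that, for large $n$, the equality $\alpha(n,m)=2$ holds throughout the range $2n-4\le m\le(3-\varepsilon)n$, where the constant $3$ is best possible. We prove analogous results for every value $k\le7$ in place of $2$. In particular, for $k\le 7$ and large $n$, the graph $K_{k,n-k}$ is the unique maximizer of its order and size. We also show that $\alpha(n,dn/2)$ tends to $\max\{\lfloor d/2\rfloor,\,d-2\sqrt{d-1}\}$ for every integer $d\ge2$.
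\end{abstract}

\section{Introduction}

We consider only finite undirected graphs without loops or multiple edges. Let $G$ be a graph with $n$ vertices and $m$ edges, and write $d(v)$ for the degree of a vertex $v$. The Laplacian of $G$ is the matrix $L=D-A$, where $A$ is the adjacency matrix and $D$ is the diagonal matrix of degrees. We list its eigenvalues as $0=a_1(G)\le a_2(G)\le\cdots\le a_n(G)$.

Following Fiedler \cite{Fiedler}, we call $a(G)=a_2(G)$ the \emph{algebraic connectivity} of $G$. Our subject is the extremal function
\[
\alpha(n,m)=\max\{a(G): |V(G)|=n,\ |E(G)|=m\}
\]
when $m$ is linear in $n$. Two constructions compete in this range. The complete bipartite graph $K_{k,n-k}$, where $n>2k$, has $k(n-k)$ edges and algebraic connectivity $k$. A random $d$-regular graph has $dn/2$ edges and algebraic connectivity $d-2\sqrt{d-1}+o(1)$ \cite{Friedman}. By the Alon--Boppana theorem \cite{Nilli}, the latter value is asymptotically optimal among $d$-regular graphs.

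Kolokolnikov \cite{Kolo15} conjectured that $\alpha(n,2n-4)=2$ for all $n\ge4$, and checked small orders by computer. Cioab\u{a}, Jayarajan, Kannan and Roy \cite{CJKR} settled the conjecture by proving that $a(G)\le2$ for every graph with $n\ge12$ vertices and $2n-4$ edges. Independent proofs were given by Zhu, Li, Ren and Liu \cite{ZLRL} and by Chi, Wang and Zheng \cite{CWZ}. The description of all maximizers is left as an open problem in \cite{ZLRL}.

For larger $k$, Kolokolnikov \cite{Kolo15} observed, by comparison with random regular graphs, that $K_{k,n-k}$ is not a maximizer when $k\ge8$ and $n$ is large. An example in \cite{CJKR} shows that it is not a maximizer for $k=3$ and $n=14$ either. In \cite{Kolo21}, Kolokolnikov asked which graphs maximize the algebraic connectivity when the average degree is fixed and $n\to\infty$.

For a real number $\lambda>0$, define
\[
\tau(\lambda)=\min\Bigl\{\lfloor\lambda\rfloor+1,\ 1+\sqrt\lambda+\frac\lambda2\Bigr\}.
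\]
A positive integer $k$ satisfies $\tau(k)>k$ exactly when $k\le7$, and the values are
\[
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\ \hline
\tau(k)&2&3&4&5&5.73\ldots&6.44\ldots&7.14\ldots
\end{array}
\]
Our main result is as follows.

\begin{theorem}\label{main}
Let $k\in\{1,\dots,7\}$ and $\varepsilon>0$. There is an $n_0$ such that the following statements hold for every graph $G$ with $n\ge n_0$ vertices and $m\le(\tau(k)-\varepsilon)n$ edges.
\begin{enumerate}
\item[(i)] We have $a(G)\le k$. Consequently,
\[
\alpha(n,m)=k\qquad\text{for}\qquad k(n-k)\le m\le(\tau(k)-\varepsilon)n.
\]
\item[(ii)] If also $m\le(k+\frac12-\varepsilon)n$, then $a(G)=k$ if and only if $K_{k,n-k}$ is a spanning subgraph of $G$.
\end{enumerate}
In particular, for all large $n$, the graph $K_{k,n-k}$ is the only graph attaining $\alpha(n,k(n-k))$.
\end{theorem}

For $k=2$ and large $n$, this raises the number of edges in the theorem of \cite{CJKR,ZLRL,CWZ} from $2n-4$ to $(3-\varepsilon)n$, and it shows that $K_{2,n-2}$ is the only extremal graph in that theorem. For $k\le4$, the constant $\tau(k)=k+1$ is best possible, because $K_{k+1,n-k-1}$ has fewer than $(k+1)n$ edges. The case $k=3$ shows that the equality $\alpha(n,3(n-3))=3$, which is false for $n=14$, fails for only finitely many $n$.

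Our second result is an Alon--Boppana bound that involves only the average degree. It gives the asymptotic value of the maximum in Kolokolnikov's question for every integer average degree.

\begin{theorem}\label{AB}
Let $d\ge2$ and $\varepsilon>0$ be real numbers. If $n$ is large enough, then every graph $G$ with $n$ vertices and average degree at most $d$ satisfies
\[
a(G)\le\max\bigl\{\lfloor d/2\rfloor,\ d-2\sqrt{d-1}+\varepsilon\bigr\}.
\]
If $d$ is an integer, then
\[
\lim_{n\to\infty,\ dn\text{ even}}\alpha(n,dn/2)=\max\bigl\{\lfloor d/2\rfloor,\ d-2\sqrt{d-1}\bigr\}.
\]
\end{theorem}

Thus random $d$-regular graphs are asymptotically optimal among all graphs of the same order and size precisely when $d=13$ or $d\ge15$. For the other integers $d\ge2$ and large $n$, the maximum is attained by adding edges to a complete bipartite graph.

The upper bounds in both theorems follow from one statement, which holds for every $n$. It is an analogue of Serre's theorem on regular graphs, for which see \cite{Cioaba}.

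\begin{theorem}\label{Serre}
For all $\lambda,\varepsilon>0$ there is a $\gamma>0$ such that every graph with $n$ vertices and at most $(\tau(\lambda)-\varepsilon)n$ edges has at least $\gamma n$ Laplacian eigenvalues in $[0,\lambda]$, counted with multiplicity.
\end{theorem}

Earlier results of Alon--Boppana type for irregular graphs concern the adjacency matrix \cite{Hoory,Jiang}, the normalized Laplacian \cite{Chung}, and the ratio $a_2(G)/a_n(G)$ \cite{ST,MTWZ}. As in \cite{Hoory,Jiang}, we pass to trees of non-backtracking walks. The main new ingredient is a discharging rule, built from the Green function of these trees, that turns a spectral hypothesis into a lower bound on the number of edges. No computer calculation is needed. However, the resulting $n_0$ is very large, so Theorem \ref{main} does not replace \cite{CJKR,ZLRL,CWZ} for small orders.

Section \ref{tools} fixes the notation and states the known results that we use. Section \ref{outline} describes the plan of the proof, and Section \ref{observations} contains three elementary observations. The theorems are proved in Section \ref{proofs}. Section \ref{final} discusses their sharpness.

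\section{Notations and Tools}\label{tools}

Let $P\subseteq V(G)$ and $u\in V(G)$. We write $N(u)$ for the set of neighbors of $u$, and put $N_P(u)=N(u)\cap P$. The set $N[P]$ consists of the vertices of $P$ and all their neighbors. The subgraph induced by $P$ is $G[P]$, its number of edges is $e(P)$, and $\partial P$ is the set of edges with exactly one end in $P$. Two sets of vertices are \emph{separated} if they are disjoint and no edge joins them. For a real number $t$, we put $t_+=\max\{t,0\}$.

For nonempty $P$, let $L[P]$ be the principal submatrix of $L$ indexed by $P$, and let $\mu(P)$ be its smallest eigenvalue. The diagonal entries of $L[P]$ are degrees in $G$, and $d(u)$ always denotes the degree in the whole graph $G$. Equivalently,
\[
\mu(P)=\min\Bigl\{\frac{x^TLx}{x^Tx}: x\ne0,\ x_v=0\text{ for all }v\notin P\Bigr\}.
\]
The number $\mu(P)$ is the minimum of $\mu$ over the components of $G[P]$. If $G[P]$ is connected, then the Perron--Frobenius theorem gives a positive eigenvector of $L[P]$ for $\mu(P)$. Hence the minimum above is always attained by a nonnegative vector.

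We use the standard facts that adding an edge does not decrease $a(G)$, and that adding a new vertex adjacent to all old vertices increases $a(G)$ by exactly $1$. We also need the following results.

\begin{lemma}[Cauchy interlacing, see \cite{HJ}]\label{interlacing}
If $B$ is a principal submatrix of a real symmetric matrix $M$, then the $j$-th smallest eigenvalue of $M$ is at most the $j$-th smallest eigenvalue of $B$.
\end{lemma}

\begin{lemma}\label{pivots}
Let $M$ be a real symmetric matrix whose eigenvalues are all at least $\theta>0$. Then all pivots in the symmetric Gaussian elimination of $M$, in any order, are at least $\theta$.
\end{lemma}

\begin{proof}
Each pivot is a diagonal entry of $M$ or of a Schur complement $M'$ in $M$. The value $y^TM'y$ is the minimum of $z^TMz$ over all extensions $z$ of $y$ to the eliminated coordinates, so it is at least $\theta\|y\|^2$.
\end{proof}

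\begin{theorem}[\cite{Friedman}, see also \cite{Bordenave}]\label{friedman}
Fix an integer $d\ge3$ and $\varepsilon>0$. As $n\to\infty$ with $dn$ even, a uniformly random $d$-regular graph $G$ on $n$ vertices satisfies $a(G)\ge d-2\sqrt{d-1}-\varepsilon$ with probability tending to $1$.
\end{theorem}

\section{Outline of the proof}\label{outline}

Fix $\lambda>0$. We look for many pairwise separated sets $X$ of bounded size with $\mu(X)\le\lambda$. To this end, we discard the few vertices of large degree, together with a maximal family of such sets and their neighbors. The remaining set $U$ satisfies $\mu(S)>\lambda$ for all small $S\subseteq U$. We show that this forces $G$ to have nearly $\tau(\lambda)|U|$ edges or more. If $G$ has at most $(\tau(\lambda)-\varepsilon)n$ edges, then $U$ misses a positive proportion of the vertices, and so the family is large.

The edges are counted with the help of the following notion. A set $W\subseteq V(G)$ is \emph{$\lambda$-admissible} if there are positive numbers $g_u$, for $u\in W$, and positive numbers $r_{uv}$, for ordered pairs of adjacent vertices $u,v\in W$, such that
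\begin{equation}\label{adm}
g_u=d(u)-\lambda-\sum_{v\in N_W(u)}r_{uv}
\qquad\text{and}\qquad
r_{uv}(g_v+r_{vu})=1.
\end{equation}
These are the known equations for the Green function on a universal covering tree; see Aomoto \cite{Aomoto} and \cite{ABS,GVK}. We derive what we need about them directly. Table \ref{steps} lists the steps.

\begin{table}[H]
\centering
\small
\renewcommand{\arraystretch}{1.5}
\begin{tabularx}{\textwidth}{|c|>{\raggedright\arraybackslash}X|c|}
\hline
\textbf{Step}&\textbf{Statement}&\textbf{Proof}\\ \hline
1&If $W$ is $\lambda$-admissible, then $G$ has at least $\tau(\lambda)|W|$ edges&Lemmas \ref{edge} and \ref{count}\\ \hline
2&If $\mu(S)\ge\lambda+\eta$ for all small $S\subseteq W$, then $W$ is $\lambda$-admissible&Lemma \ref{cover}\\ \hline
3&Deleting a few vertices improves $\mu(S)>\lambda$ to $\mu(S)\ge\lambda+\eta$&Lemma \ref{gap}\\ \hline
4&A sparse graph has many small separated sets $X$ with $\mu(X)\le\lambda$&Theorem \ref{sets}\\ \hline
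\end{tabularx}
\caption{The steps leading to Theorems \ref{main}, \ref{AB} and \ref{Serre}.}\label{steps}
\end{table}

Step 3 is what allows us to obtain the exact bound $a(G)\le k$ in Theorem \ref{main}, with no error term.

\section{Observations}\label{observations}

The first two observations are versions of a familiar argument with separated sets. A version that uses $|\partial X|/|X|$ in place of $\mu(X)$ is a basic tool in \cite{CJKR,ZLRL,CWZ}.

\begin{obs}\label{many}
If $X_1,\dots,X_j$ are nonempty pairwise separated sets with $\mu(X_i)\le\lambda$ for all $i$, then $a_j(G)\le\lambda$.
\end{obs}

\begin{proof}
The matrix $L[X_1\cup\dots\cup X_j]$ is block diagonal, and each of its $j$ blocks has an eigenvalue at most $\lambda$. Apply Lemma \ref{interlacing}.
\end{proof}

\begin{obs}\label{two}
If $X$ and $Y$ are nonempty separated sets and $\mu(X)\le\lambda\le a(G)$, then $|\partial Y|\ge\lambda|Y|$.
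\end{obs}

\begin{proof}
Let $x$ be a nonnegative unit vector supported on $X$ with $x^TLx=\mu(X)$, and let $\mathbf 1_Y$ be the characteristic vector of $Y$. Choose $t>0$ so that the entries of $z=x-t\mathbf 1_Y$ sum to zero. Then
\[
\lambda(1+t^2|Y|)\le a(G)\|z\|^2\le z^TLz=\mu(X)+t^2|\partial Y|\le\lambda+t^2|\partial Y|.\qedhere
\]
\end{proof}

The next observation is the source of the term $\lfloor\lambda\rfloor+1$ in $\tau(\lambda)$.

\begin{obs}\label{round}
Let $k\ge0$ be an integer and let $0<g\le1$. If $t_1,\dots,t_p\in[0,1]$ and $\sum_it_i\ge k+g$, then $\sum_i\min\{1,t_i/g\}\ge k+1$.
\end{obs}

\begin{proof}
Let $j$ be the number of indices with $t_i\ge g$. We may assume that $j\le k$. The other $t_i$ have sum at least $k-j+g$. Therefore
\[
\sum_i\min\{1,t_i/g\}\ge j+\frac{k-j+g}{g}\ge k+1.\qedhere
\]
\end{proof}

\section{Proof of the Theorems}\label{proofs}

In Subsections \ref{s1}--\ref{s3}, the number $\lambda>0$ is fixed and $c=\tau(\lambda)$.

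\subsection{An admissible set forces many edges}\label{s1}

We distribute each edge among its ends. For $g>0$ and $r\ge0$, define the \emph{share}
\[
\sigma(g,r)=
\begin{cases}
\dfrac{c(1-r)}{\lambda+g},&\text{if }\lambda+g\ge c,\\[3mm]
\min\Bigl\{1,\dfrac{(1-r)_+}{g}\Bigr\},&\text{if }\lambda+g<c.
\end{cases}
\]
A share may be negative. We always have $\sigma(g,r)\le1$, and $\sigma(g,r)\le0$ if $r\ge1$. For $r<1$, we have
\begin{equation}\label{sharebounds}
\sigma(g,r)\le1-r\quad\text{if }\lambda+g\ge c,
\qquad\quad
\sigma(g,r)\le\frac{1-r}{g}\quad\text{if }\lambda+g\le c.
\end{equation}
The second bound holds also when $\lambda+g=c$, because then $\sigma(g,r)=1-r$ and $g=c-\lambda\le1$.

\begin{lemma}\label{edge}
Let $x,y>0$ with $xy<1$, and put $s=1-xy$. Then
\begin{equation}\label{edgeineq}
\sigma(s/y,\,x)+\sigma(s/x,\,y)\le1.
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, assume that $x\le y$, so that $s/y\le s/x$.

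\medskip\noindent
\textbf{Case 1:} $y\ge1$. The first term of \eqref{edgeineq} is at most $1$ and the second is at most $0$.

\medskip\noindent
\textbf{Case 2:} $y<1$ and $\lambda+s/y\le c$. Since $x<1$ and $s<1$, the bounds \eqref{sharebounds} give
\[
\sigma(s/y,x)\le\frac{y-xy}{s},\qquad
\sigma(s/x,y)\le(1-y)\max\Bigl\{1,\frac xs\Bigr\}\le\frac{1-y}{s}.
\]
The sum of the two bounds is $(1-xy)/s=1$.

\medskip\noindent
\textbf{Case 3:} $y<1$ and $\lambda+s/y>c$. We keep $p=xy$, and hence $s$, fixed and vary the pair. For $t\ge\sqrt p$, put
\[
\Phi(t)=\frac{c(1-p/t)}{\lambda+s/t}+\frac{c(1-t)}{\lambda+st/p}
=\frac{c(t-p)}{\lambda t+s}+\frac{c(p/t-p)}{\lambda p/t+s}.
\]
Whenever $\lambda+s/t\ge c$, the number $\Phi(t)$ is the left side of \eqref{edgeineq} for the pair $(p/t,t)$. So we must prove that $\Phi(y)\le1$. Clearing denominators gives
\[
\Psi(t):=(\lambda t+s)\Bigl(\frac{\lambda p}{t}+s\Bigr)\bigl(1-\Phi(t)\bigr)=\beta_0+\beta_1\Bigl(t+\frac pt\Bigr),
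\]
where
\[
\beta_0=\lambda^2p+s^2-2cp(\lambda-s),\qquad \beta_1=(\lambda-c)s+c\lambda p.
\]
It suffices to show that $\Psi(y)\ge0$. Note that $t+p/t$ is increasing for $t\ge\sqrt p$.

Suppose that $\beta_1\ge0$. Then $\Psi(y)\ge\Psi(t_0)$, where $t_0=\sqrt p<1$. Put $q=1+\sqrt\lambda$, so that $\lambda=(q-1)^2$ and $2c\le1+q^2$. Since $s/t_0=1/t_0-t_0$, we get
\begin{align*}
\Bigl(\lambda+\frac s{t_0}\Bigr)\bigl(1-\Phi(t_0)\bigr)
&=\lambda+\frac1{t_0}-t_0-2c(1-t_0)\\
&\ge(q-1)^2+\frac1{t_0}-t_0-(1+q^2)(1-t_0)=\frac{(1-qt_0)^2}{t_0}\ge0.
\end{align*}
Hence $\Psi(y)\ge\Psi(t_0)\ge0$.

Suppose that $\beta_1<0$. Then $c>\lambda$, and $t_1=s/(c-\lambda)$ satisfies $t_1>y$ and $\lambda+s/t_1=c$. The pair $(p/t_1,t_1)$ falls under Case 1 or Case 2, so $\Phi(t_1)\le1$. Hence $\Psi(y)\ge\Psi(t_1)\ge0$.
\end{proof}

\begin{lemma}\label{count}
If $W\subseteq V(G)$ is $\lambda$-admissible, then $|E(G)|\ge c|W|$.
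\end{lemma}

\begin{proof}
Put $r_{uv}=0$ for $u\in W$ and $v\in N(u)\setminus W$. The first equation in \eqref{adm} becomes
\begin{equation}\label{vertexeq}
\sum_{v\in N(u)}(1-r_{uv})=\lambda+g_u\qquad(u\in W).
\end{equation}
For every $u\in W$ and $v\in N(u)$, let the edge $uv$ give the amount $\sigma(g_u,r_{uv})$ to $u$.

Every edge gives at most $1$ in total. This is clear if it has at most one end in $W$. If $u,v\in W$, put $x=r_{uv}$ and $y=r_{vu}$. By \eqref{adm}, we have $yg_u=xg_v=1-xy$. Thus $xy<1$, and Lemma \ref{edge} applies.

Every $u\in W$ receives at least $c$. If $\lambda+g_u\ge c$, it receives exactly $c$, by \eqref{vertexeq}. Otherwise $g_u<c-\lambda\le1$, and \eqref{vertexeq} gives
\[
\sum_{v\in N(u)}(1-r_{uv})_+\ge\lfloor\lambda\rfloor+g_u.
\]
By Observation \ref{round}, the vertex $u$ then receives at least $\lfloor\lambda\rfloor+1\ge c$. Comparing the total given with the total received proves the lemma.
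\end{proof}

\subsection{A local condition for admissibility}\label{s2}

\begin{lemma}\label{cover}
Let $\eta>0$, and let $\Delta\ge2$ and $R\ge2\Delta/\eta$ be integers. Let $W$ be a set of vertices of degree at most $\Delta$. If $\mu(S)\ge\lambda+\eta$ for every nonempty $S\subseteq W$ with $|S|\le\Delta^R$, then $W$ is $\lambda$-admissible.
\end{lemma}

\begin{proof}
Fix $u\in W$ and an integer $t\ge1$. Let $T=T_t(u)$ be the rooted tree whose nodes are the non-backtracking walks in $G[W]$ that start at $u$ and have length at most $t$. The parent of a walk is obtained by deleting its last step. Let $\pi(\omega)$ be the last vertex of the walk $\omega$. The map $\pi$ sends the neighbors of $\omega$ injectively into $N_W(\pi(\omega))$. In particular, $T$ has maximum degree at most $\Delta$. Let $M$ be the symmetric matrix defined by
\[
f^TMf=\sum_{\omega\in V(T)}d(\pi(\omega))f_\omega^2-2\sum_{\omega\omega'\in E(T)}f_\omega f_{\omega'}.
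\]

\medskip\noindent
\textbf{Claim 1:} If $f$ has at most $\Delta^R$ nonzero entries, then $f^TMf\ge(\lambda+\eta)\|f\|^2$.

For $v\in V(G)$, put $x_v=\bigl(\sum_{\pi(\omega)=v}f_\omega^2\bigr)^{1/2}$. Then $\|x\|=\|f\|$, and $x$ is supported on at most $\Delta^R$ vertices of $W$. The edges of $T$ that $\pi$ maps to a given edge $vw$ of $G$ form a matching. By the Cauchy--Schwarz inequality, the sum of $f_\omega f_{\omega'}$ over this matching is at most $x_vx_w$. Hence $f^TMf\ge x^TLx\ge(\lambda+\eta)\|f\|^2$.

\medskip\noindent
\textbf{Claim 2:} Every eigenvalue of $M-\lambda I$ is at least $\eta/2$.

For $0\le j<R$, let $E_j$ be the set of edges of $T$ that join a walk of length $i$ to a walk of length $i+1$ for some $i\equiv j\pmod R$. Each component of $T-E_j$ has at most $1+\Delta+\dots+\Delta^{R-1}\le\Delta^R$ nodes. Let $f$ be any vector. Applying Claim 1 to its restrictions to these components, we obtain
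\[
f^TMf\ge(\lambda+\eta)\|f\|^2-\sum_{\omega\omega'\in E_j}(f_\omega^2+f_{\omega'}^2).
\]
The sets $E_j$ partition $E(T)$. Averaging over $j$ gives $f^TMf\ge(\lambda+\eta-\Delta/R)\|f\|^2$, and the claim follows.

\medskip
For adjacent $v,w\in W$, put $r^{(0)}_{vw}=0$. For $i\ge1$, define
\begin{equation}\label{recursion}
\frac1{r^{(i)}_{vw}}=d(w)-\lambda-\sum_{z\in N_W(w)\setminus\{v\}}r^{(i-1)}_{wz}.
\end{equation}
To see that this makes sense, apply Gaussian elimination to $M-\lambda I$, taking the nodes of $T_t(u)$ in order of decreasing length. When a node other than the root is eliminated, its only remaining neighbor is its parent. So the only effect is to subtract the reciprocal of its pivot from the diagonal entry of the parent. By induction on $i$, for $1\le i\le t$, a walk of length $t-i+1$ whose last step goes from $v$ to $w$ has the right side of \eqref{recursion} as its pivot. The pivot of the root is
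\[
g_u^{(t)}:=d(u)-\lambda-\sum_{v\in N_W(u)}r^{(t)}_{uv}.
\]
All pivots are at least $\eta/2$, by Claim 2 and Lemma \ref{pivots}. Since $u$ and $t$ were arbitrary, \eqref{recursion} is well defined, and
\[
0<r^{(t)}_{uv}\le2/\eta,\qquad g^{(t)}_u\ge\eta/2
\]
for all $t\ge1$, $u\in W$ and $v\in N_W(u)$.

We have $r^{(1)}_{uv}>r^{(0)}_{uv}$, so induction in \eqref{recursion} shows that each sequence $r^{(t)}_{uv}$ is nondecreasing in $t$. It therefore has a finite positive limit $r_{uv}$, and $g^{(t)}_u$ has a limit $g_u\ge\eta/2$. These limits satisfy the first equation in \eqref{adm}. Taking limits in \eqref{recursion} gives $1/r_{vw}=g_w+r_{wv}$, which is the second.
\end{proof}

\subsection{From a strict inequality to a uniform gap}\label{s3}

The essential point of the next lemma is that $\eta$ does not depend on $\kappa$.

\begin{lemma}\label{gap}
For all integers $\Delta\ge2$ and $\ell\ge1$, there is an $\eta=\eta(\lambda,\Delta,\ell)>0$ with the following property. Let $\kappa\ge1$, and let $U$ be a set of vertices of degree at most $\Delta$ in a graph $G$. Suppose that $\mu(S)>\lambda$ for every nonempty $S\subseteq U$ with $|S|\le(2\ell+1)\kappa$. Then there is a set $W\subseteq U$ with $|W|\ge(1-1/\ell)|U|$ such that $\mu(S)\ge\lambda+\eta$ for every nonempty $S\subseteq W$ with $|S|\le\kappa$.
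\end{lemma}

\begin{proof}
There are finitely many symmetric integer matrices of order at most $\ell$ with entries in $[-1,\Delta]$. Choose $\eta>0$ so that none of them has an eigenvalue in $(\lambda,\lambda+\eta)$, and so that $\eta\le(2\ell\Delta^{6\ell+1})^{-1}$.

In this proof, distances and paths are taken in $G[U]$. Let $U'$ be the union of the components of $G[U]$ with more than $\ell$ vertices. Let $Z$ be a maximal subset of $U'$ whose vertices have pairwise distances greater than $2\ell$. The balls of radius $\ell$ around the vertices of $Z$ are disjoint, and each has more than $\ell$ vertices. Hence $|Z|\le|U|/\ell$. By maximality, every $u\in U'$ is joined to a vertex of $Z$ by a path $P_u$ of length at most $2\ell$. Put $W=U\setminus Z$.

Let $S\subseteq W$ be nonempty with $|S|\le\kappa$. We may assume that $G[S]$ is connected.

\medskip\noindent
\textbf{Case 1:} $S\not\subseteq U'$. Then $|S|\le\ell$. Since $\mu(S)>\lambda$, the choice of $\eta$ gives $\mu(S)\ge\lambda+\eta$.

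\medskip\noindent
\textbf{Case 2:} $S\subseteq U'$. Put $S'=\bigcup_{u\in S}V(P_u)$. Then $G[S']$ is connected and $|S'|\le(2\ell+1)\kappa$, so $\mu(S')>\lambda$. Let $\phi$ be a positive eigenvector of $L[S']$ for $\mu(S')$. Thus
\begin{equation}\label{perron}
\sum_{w\in N_{S'}(v)}\phi_w=(d(v)-\mu(S'))\phi_v\qquad(v\in S').
\end{equation}
In particular, $\phi_w\le\Delta\phi_v$ whenever $v,w\in S'$ are adjacent.

Let $x$ be a unit vector supported on $S$ with $x^TLx=\mu(S)$, and put $h_v=x_v/\phi_v$ for $v\in S'$. Expanding the squares and using \eqref{perron} gives the standard ground state identity
\begin{equation}\label{ground}
\sum_{vw\in E(G[S'])}\phi_v\phi_w(h_v-h_w)^2=x^TLx-\mu(S')\|x\|^2=\mu(S)-\mu(S').
\end{equation}
Let $u\in S$. The function $h$ vanishes at the end of $P_u$ that lies in $Z$. Also, $\phi_u\le\Delta^{2\ell}\phi_v$ for every vertex $v$ of $P_u$. By the Cauchy--Schwarz inequality,
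\[
x_u^2=\phi_u^2h_u^2\le2\ell\,\phi_u^2\sum_{vw\in E(P_u)}(h_v-h_w)^2
\le2\ell\Delta^{4\ell}\sum_{vw\in E(P_u)}\phi_v\phi_w(h_v-h_w)^2.
\]
If a given edge $vw$ lies on $P_u$, then $u$ is within distance $2\ell$ of $v$. There are at most $\Delta^{2\ell+1}$ such vertices $u$. Summing over $u\in S$ and using \eqref{ground}, we get
\[
1\le2\ell\Delta^{6\ell+1}\bigl(\mu(S)-\mu(S')\bigr).
\]
Hence $\mu(S)\ge\mu(S')+\eta>\lambda+\eta$.
\end{proof}

\subsection{Completing the proofs}

\begin{theorem}\label{sets}
For all $\lambda,\varepsilon>0$, there are $\gamma,C>0$ such that every graph $G$ with $n$ vertices and at most $(\tau(\lambda)-\varepsilon)n$ edges contains at least $\gamma n$ pairwise separated nonempty sets $X$ with $\mu(X)\le\lambda$ and $|N[X]|\le C$.
\end{theorem}

\begin{proof}
Put $c=\tau(\lambda)\ge1$. Choose integers $\ell\ge3c/\varepsilon$ and $\Delta\ge2c\ell$, and let $\eta$ be given by Lemma \ref{gap}. Then put
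\[
R=\lceil2\Delta/\eta\rceil,\qquad \kappa=\Delta^R,\qquad C=(\Delta+1)(2\ell+1)\kappa,\qquad \gamma=\frac{\varepsilon}{3cC}.
\]
Let $U_0$ be the set of vertices of degree at most $\Delta$. The degrees of $G$ sum to at most $2cn$, so $|U_0|\ge n-n/\ell$. Call a nonempty set $X\subseteq U_0$ \emph{low} if $|X|\le(2\ell+1)\kappa$ and $\mu(X)\le\lambda$. Every low set satisfies $|N[X]|\le C$.

Let $X_1,\dots,X_j$ be a maximal family of pairwise separated low sets, where $j\ge0$, and put
\[
U=U_0\setminus\bigl(N[X_1]\cup\dots\cup N[X_j]\bigr).
\]
By maximality, $U$ contains no low set. So Lemma \ref{gap} applies to $U$. The set $W$ that it provides satisfies $|W|\ge n-2n/\ell-Cj$, and it is $\lambda$-admissible by Lemma \ref{cover}. Lemma \ref{count} now gives
\[
(c-\varepsilon)n\ge|E(G)|\ge c|W|\ge cn-\frac{2\varepsilon n}{3}-cCj.
\]
Therefore $j\ge\gamma n$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Serre}}]
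Combine Theorem \ref{sets} with Observation \ref{many}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Let $\gamma$ and $C$ be given by Theorem \ref{sets} for $\lambda=k$, and choose
\[
n_0>\max\{2/\gamma,\ 2k,\ (k+1)C/\varepsilon\}.
\]

(i) Since $\gamma n\ge2$, Theorem \ref{sets} and Observation \ref{many} give $a(G)\le k$. If $m\ge k(n-k)$, then adding edges to $K_{k,n-k}$ produces a graph with $m$ edges and algebraic connectivity at least $k$. Hence $\alpha(n,m)=k$.

(ii) If $K_{k,n-k}$ is a spanning subgraph of $G$, then $a(G)\ge k$, and equality holds by (i). Conversely, let $a(G)=k$. We first show that some vertex has degree at most $k$. Suppose that there is no such vertex.

By Theorem \ref{sets}, there is a nonempty set $X$ with $\mu(X)\le k$ and $|N[X]|\le C$. Let $Y$ be the vertex set of a component of $G-N[X]$. If $|Y|=1$, then $|\partial Y|\ge k+1$. If $|Y|\ge2$, then $e(Y)\ge|Y|-1\ge|Y|/2$, and $|\partial Y|\ge k|Y|$ by Observation \ref{two}. In both cases, at least $(k+\frac12)|Y|$ edges meet $Y$. No edge meets two different components, so
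\[
m\ge\Bigl(k+\frac12\Bigr)(n-C)>\Bigl(k+\frac12-\varepsilon\Bigr)n,
\]
a contradiction.

So let $u$ be a vertex with $\mu(\{u\})=d(u)\le k$. The set $Y=V(G)\setminus N[\{u\}]$ is nonempty and separated from $\{u\}$. Every edge of $\partial Y$ has an end in $N(u)$. By Observation \ref{two},
\[
k|Y|\le|\partial Y|\le d(u)|Y|\le k|Y|.
\]
Thus $|N(u)|=k$, and every vertex of $Y\cup\{u\}$ is adjacent to every vertex of $N(u)$. These edges form a spanning $K_{k,n-k}$.

Finally, $\tau(k)>k+\frac1{10}$ for $k\le7$. So (i) and (ii) with $\varepsilon=\frac1{10}$ apply to $m=k(n-k)$, and this gives the last assertion.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{AB}}]
Put $\lambda=\max\{\lfloor d/2\rfloor,\,d-2\sqrt{d-1}+\varepsilon\}$. Then $\lfloor\lambda\rfloor+1>d/2$. Also $\lambda>(\sqrt{d-1}-1)^2$, so
\[
1+\sqrt\lambda+\frac\lambda2=\frac{1+(1+\sqrt\lambda)^2}{2}>\frac d2.
\]
Hence $\tau(\lambda)>d/2$. Theorem \ref{Serre}, applied with $\tau(\lambda)-d/2$ in place of $\varepsilon$, gives $a(G)\le\lambda$ for large $n$.

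Now let $d$ be an integer and put $k=\lfloor d/2\rfloor$. Adding edges to $K_{k,n-k}$ shows that $\alpha(n,dn/2)\ge k$ for large $n$. For $d\ge3$, Theorem \ref{friedman} gives $\alpha(n,dn/2)\ge d-2\sqrt{d-1}-o(1)$, and for $d=2$ this inequality is trivial. Together with the upper bound, these estimates give the limit.
\end{proof}

\section{Final remarks}\label{final}

We have shown that $\alpha(n,m)$ stays equal to $2$ from $m=2n-4$ until $m=3n-o(n)$. The term $o(n)$ cannot be replaced by a constant. Take $h\ge3$ isolated vertices, and for each pair of them add two new vertices adjacent to both members of the pair. The resulting graph has $h^2$ vertices and $2h(h-1)$ edges. Its Laplacian eigenvalues are $0$, $2$, $2h$ and the roots of $x^2-2hx+2h$, with $0$ simple. Both roots exceed $1$. Adding a vertex adjacent to all others gives a graph $G$ with
\[
n=h^2+1,\qquad m=3n-3-2\sqrt{n-1},\qquad a(G)>2.
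\]
We do not know whether $a(G)>2$ always forces $m\ge3n-O(\sqrt n)$.

The constant $k+\frac12$ in Theorem \ref{main}(ii) is a restriction only for $k\le5$, and there it is best possible. Join two vertices by $p\ge2$ internally disjoint paths of length $3$. This graph has $2p+2$ vertices and $3p$ edges. Its Laplacian eigenvalues are $0$, $1$, $3$, $p+1$ and the roots of $x^2-(p+3)x+2p$, so its algebraic connectivity is $1$. Now add $k-1$ vertices, each adjacent to all others. We obtain a graph with fewer than $(k+\frac12)n$ edges and algebraic connectivity $k$. For large $p$, it has only $k-1$ vertices of degree at least $n-k$, so it does not contain $K_{k,n-k}$.

For $k=5,6,7$, we do not know whether $\tau(k)$ is the best constant in Theorem \ref{main}(i). Theorem \ref{friedman} with $d=12,13,15$ shows that it cannot be raised above $6$, $6.5$ and $7.5$, respectively.

Some lower bound on $n$ is necessary in Theorem \ref{main}. Besides the example with $k=3$ and $n=14$, the paper \cite{CJKR} lists maximizers other than $K_{2,n-2}$ for $n=8$ and $n=10$. It would be interesting to find, for $2\le k\le7$, the least order from which $K_{k,n-k}$ is always the unique maximizer.

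\end{document}
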